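\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Lten}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Traces and Fourier-Mukai transforms]{A trace proof of the criteria of Bondal-Orlov and Bridgeland}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise criteria for an integral functor to be fully faithful and to be an equivalence. The deformation theory in earlier proofs is replaced by the fact that conjugate matrices have the same trace.
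\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, and smooth projective varieties $X$ and $Y$ over $k$. Each object $\PP$ of $D(X\times Y)$ is the kernel of an \emph{integral functor}
$$F:D(Y)\lra D(X),\qquad F(a)=\R\pi_{X,*}(\PP\Lten\pi_Y^*a).$$
When $\PP$ is a vector bundle, $F$ sends the skyscraper sheaf $\OO_y$ to the bundle $\PP_y=\PP|_{X\times\{y\}}$. One then says that $\PP$ is \emph{strongly simple} over $Y$ if $\Hom_X(\PP_y,\PP_y)=k$ for all $y$, and $\Ext^i_X(\PP_y,\PP_z)=0$ for all $i$ and all $y\neq z$.

\smallskip

Our subject is the main theorem of Bridgeland's paper [2], part (a) of which is due to Bondal and Orlov [1].

\begin{thm}\label{main}
Assume that $\dim X=\dim Y$ and that $\PP$ is a vector bundle.

{\rm (a)} $F$ is fully faithful exactly when $\PP$ is strongly simple over $Y$.

{\rm (b)} $F$ is an equivalence exactly when $\PP$ is strongly simple over $Y$ and $\PP_y\otimes\omega_X\cong\PP_y$ for every $y\in Y$.
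\end{thm}

We prove it in the general form of [2], Theorems 5.1 and 5.4, where the kernel and the dimensions are arbitrary. These are Theorems \ref{ff} and \ref{equiv} below.

\smallskip

The difficulty lies in part (a). If $G$ is the left adjoint of $F$, the hypothesis implies that $GF\OO_y$ is the structure sheaf of a finite subscheme $Z$ supported at $y$, and one has to show that $Z$ is reduced. Bondal and Orlov handle this point by integrating a vector field to a formal curve and trivializing the kernel along it with a connection. Bridgeland identifies the action of $GF$ on $\Ext^1(\OO_y,\OO_y)$ with a Kodaira-Spencer map, constructs a morphism from an open subset of $Y$ to a Hilbert scheme, and applies generic smoothness. The later treatments and extensions known to me, such as [3], [4], [6], [7] and [9], follow his strategy at this step.

Here we argue as follows. Near $y$ the functor $GF$ is described by a homomorphism $\rho$ from functions to $d\times d$ matrices of functions, where $d$ is the length of $Z$. Since $GF$ does not move points, $\tr\rho(f)=d\cdot f$. The adjunction makes $\rho(f)|_Z$ conjugate to a constant matrix. So every function is constant on $Z$, and $Z$ is reduced.

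This removes the Kodaira-Spencer map, the Hilbert scheme and the passage to a general point, together with the relative integral functors and the flatness criterion used to set them up. Apart from basic facts about derived categories, we use only Serre duality and the formulas for adjoints and composites of integral functors.

The reduction to the statement that $Z$ is reduced comes from [1] and [2], and the vector bundle on which our matrices act was used by Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n and Sancho de Salas [4], [5], [10]. Dividing a trace by a rank is of course a classical device; here it computes the centre of mass of $Z$. What I have not found elsewhere is its application in Proposition \ref{key}. For part (b) we keep Bridgeland's idea and only shorten the argument.

\begin{nota}
Varieties are irreducible, points are closed, and sheaves are coherent. We write $D(W)$ for the bounded derived category of sheaves on $W$, and $\Hom^i(a,b)$ for $\Hom(a,b[i])$; the sum of these spaces over all $i$ is $\Hom^*(a,b)$. An object of $D(W)$ is called a sheaf if its cohomology lies in degree 0. The support of an object $E$ is the union of the supports of its cohomology sheaves $H^j(E)$, and $E(w)$ is its derived restriction to a point $w$. We put $m=\dim X$ and $n=\dim Y$.
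\end{nota}

\section{Complexes and points}

The facts in this section are standard. We include the proof, which is brief.

\begin{lemma}\label{points}
Let $E$ be an object of $D(W)$, where $W$ is a smooth projective variety of dimension $r$, and let $w$ be a point of $W$.

{\rm (a)} Each of $E(w)$, $\Hom^*(E,\OO_w)$ and $\Hom^*(\OO_w,E)$ vanishes exactly when $w$ is outside the support of $E$.

{\rm (b)} If $E(z)$ is concentrated in degree $0$ for all $z\in W$, then $E$ is a vector bundle.

{\rm (c)} Assume that $\Hom(E,\OO_w)=k$, and that $\Hom^i(E,\OO_z)=0$ whenever $z\neq w$ or $i\notin[0,r]$. Then $E\cong\OO_Z$ for a finite subscheme $Z$ with support $\{w\}$.
\end{lemma}

\begin{proof}
Represent the stalk of $E$ at $w$ by a minimal complex $L$, that is, a bounded complex of finite free $\OO_{W,w}$-modules whose differentials vanish modulo the maximal ideal. Then
$$L^{-i}\otimes k\cong H^{-i}(E(w))\cong\Hom^i(E,\OO_w)^\vee\cong\Hom^{r-i}(\OO_w,E),$$
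by adjunction and Serre duality. This gives (a) and (b).

In case (c) it shows that $E$ has support $\{w\}$, that $L^j=0$ for $j>0$, and that $L^0$ has rank one. Let $H^j(E)$ be the lowest non-zero cohomology sheaf. Having finite length, it contains a copy of $\OO_w$, so
$$\Hom^{r-j}(E,\OO_w)^\vee\cong\Hom^j(\OO_w,E)=\Hom(\OO_w,H^j(E))\neq 0.$$
Hence $j\geq 0$. Thus $E$ is a sheaf supported at $w$ whose stalk is a quotient of $L^0\cong\OO_{W,w}$.
\end{proof}

\section{Integral functors and traces}

We recall two formal properties of integral functors. A composite of two of them is isomorphic to an integral functor ([8], Proposition 1.3, or [6], Proposition 5.10). Also, $F$ has left and right adjoints, namely the integral functors
$$Gb=\R\pi_{Y,*}(\PP^\vee\Lten\pi_X^*(b\otimes\omega_X))[m],\qquad Hb=G(b\otimes\omega_X^{-1})\otimes\omega_Y[n-m],$$
where $\PP^\vee$ is the derived dual of $\PP$. Indeed, as in [1], Lemma 1.2, Serre duality on $X\times Y$ gives
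$$\Hom(b,Fa)\cong\Hom(\PP^\vee\Lten\pi_X^*b,\pi_Y^*a)\cong\Hom(a,Gb\otimes\omega_Y[n])^\vee,$$
and the two adjunctions follow by Serre duality on $Y$ and on $X$ respectively.

\smallskip

In the rest of this section $T:D(Y)\to D(Y)$ is an integral functor such that
\begin{equation}\label{fix}
T\OO_z\text{ is a non-zero sheaf supported at }z,\text{ for every }z\in Y.
\end{equation}
We first write $T$ locally in terms of matrices. If $U=\Spec R$ is open in $Y$, we identify $R$-modules of finite length with sheaves on $Y$ whose support is a finite subset of $U$.

\begin{lemma}\label{matrix}
The length $d$ of $T\OO_z$ does not depend on $z$. Every point of $Y$ has an affine neighbourhood $U=\Spec R$ with a $k$-algebra homomorphism
$$\rho:R\lra\Mat_d(R)$$
such that, functorially in the finite length $R$-module $N$, the object $TN$ is the vector space $N^d$ on which $f\in R$ acts by the matrix $\rho(f)$.
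\end{lemma}

\begin{proof}
Write $T(a)=\R q_*(\QQ\Lten p^*a)$, where $p$ and $q$ are the first and second projections of $Y\times Y$. The derived restriction of $\QQ$ to $\{z\}\times Y$ is $T\OO_z$, so by Lemma \ref{points}(a) the support of $\QQ$ is the diagonal. Put $V=\R p_*\QQ$. The projection formula gives $V(z)=\R\Gamma(Y,T\OO_z)$, which is concentrated in degree 0. By Lemma \ref{points}(b), $V$ is a vector bundle, and its rank $d$ is the length of every $T\OO_z$.

Choose $U$ so that $V|_U$ is trivial. The part of the diagonal in $U\times Y$ lies in $U\times U$, whence
$$\R\Gamma(U\times U,\QQ)=\R\Gamma(U\times Y,\QQ)=\R\Gamma(U,V)\cong R^d.$$
So on the affine scheme $U\times U$ the object $\QQ$ is an $R\otimes_kR$-module $M$, isomorphic to $R^d$ over the first factor. The action of the second factor commutes with that of the first, and is therefore given by a homomorphism $\rho:R\to\Mat_d(R)$. Now $\QQ\Lten p^*N$ has finite support contained in $U\times U$, where it is the module $M\otimes_RN=N^d$. Pushing forward by $q$ means regarding this as a module over the second factor.
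\end{proof}

The next result is the heart of the proof, and the only place where the characteristic of $k$ matters.

\begin{prop}\label{key}
Let $Z\subset Y$ be a finite subscheme with support $\{y\}$, and let $e:\OO_Z\to\OO_y$ be the quotient map. If $T(e)$ has a right inverse, then $e$ is an isomorphism.
\end{prop}

\begin{proof}
Take $U=\Spec R$ containing $y$, and $\rho$, as in Lemma \ref{matrix}, and let $f\in R$. For a point $z\in U$, the function $f$ acts on $T\OO_z=k^d$ by the value $\rho_z(f)\in\Mat_d(k)$ of $\rho(f)$ at $z$. As this sheaf is supported at $z$, the matrix $\rho_z(f)-f(z)I$ is nilpotent, so $\tr\rho_z(f)=d\cdot f(z)$. This holds at every point of the reduced variety $U$, and therefore
\begin{equation}\label{trace}
\tr\rho(f)=d\cdot f\quad\text{in }R.
\end{equation}

Write $Z=\Spec B$, so that $B$ is a local quotient of $R$. The map $T(e)$ is the reduction $B^d\to k^d$. Its right inverse is a $k$-linear map $k^d\to B^d$, and so is given by a matrix $S\in\Mat_d(B)$ which reduces to the identity at $y$. Since $B$ is local, $S$ is invertible. The right inverse also commutes with the action of $f$, which says that
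$$\rho(f)\,S=S\,\rho_y(f)\quad\text{in }\Mat_d(B).$$
Thus $\rho(f)$ and $\rho_y(f)$ have the same trace in $B$. By \eqref{trace} this reads $d\cdot f=d\cdot f(y)$ in $B$. The positive integer $d$ is invertible in $k$, so the image of every $f\in R$ in $B$ is a constant. Hence $B=k$.
\end{proof}

\section{Fully faithful functors and equivalences}

We return to the functor $F$, with $\PP$ any object of $D(X\times Y)$ and with no assumption on $m$ and $n$.

\begin{thm}[Bondal-Orlov]\label{ff}
The following conditions, for all points $y,z\in Y$, are together necessary and sufficient for $F$ to be fully faithful:

{\rm (i)} $\Hom(F\OO_y,F\OO_y)=k$;

{\rm (ii)} $\Hom^i(F\OO_y,F\OO_z)=0$ whenever $z\neq y$ or $i\notin[0,n]$.
\end{thm}

\begin{proof}
The conditions are necessary because the sheaves $\OO_y$ themselves satisfy them. Assume that they hold, and put $T=GF$. Since
$$\Hom^i(T\OO_y,\OO_z)\cong\Hom^i(F\OO_y,F\OO_z),$$
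Lemma \ref{points}(c) shows that each $T\OO_y$ is isomorphic to $\OO_Z$, for a finite subscheme $Z$ with support $\{y\}$. In particular $T$ satisfies \eqref{fix}.

Let $\delta:T\OO_y\to\OO_y$ be the counit. By the triangle identity for the adjunction, $F(\delta)$ has a right inverse, and hence so does $T(\delta)$. In particular $\delta\neq0$, so after rescaling the isomorphism $T\OO_y\cong\OO_Z$ we may identify $\delta$ with the quotient map $\OO_Z\to\OO_y$. Proposition \ref{key} now shows that $\delta$ is an isomorphism.

For an arbitrary object $a$ of $D(Y)$, consider the maps
$$F:\Hom^i(\OO_y,a)\lra\Hom^i(F\OO_y,Fa).$$
If we identify the target with $\Hom^i(T\OO_y,a)$, they become composition with $\delta$, so they are bijective. If instead we identify it with $\Hom^i(\OO_y,HFa)$, they become composition with the unit $a\to HFa$. The cone $c$ of the unit therefore has $\Hom^*(\OO_y,c)=0$ for all $y$, and vanishes by Lemma \ref{points}(a). So the unit is an isomorphism, which means that $F$ is fully faithful.
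\end{proof}

In [2] the next theorem is deduced from a general result on indecomposable triangulated categories. It is enough to apply Bridgeland's splitting to the sheaves $\OO_X$ and $\OO_x$, much as in [6], Proposition 3.10.

\begin{thm}[Bridgeland]\label{equiv}
For a fully faithful $F$ to be an equivalence, it is necessary and sufficient that $F\OO_y\otimes\omega_X\cong F\OO_y$ for all $y\in Y$.
\end{thm}

\begin{proof}
By Serre duality and full faithfulness there are isomorphisms, natural in $a$,
\begin{align*}
\Hom(Fa,F\OO_y\otimes\omega_X[m])&\cong\Hom(F\OO_y,Fa)^\vee\cong\Hom(\OO_y,a)^\vee\\
&\cong\Hom(a,\OO_y[n])\cong\Hom(Fa,F\OO_y[n]).
\end{align*}
If $F$ is an equivalence, Yoneda's lemma gives $F\OO_y\otimes\omega_X[m]\cong F\OO_y[n]$. Comparing the highest degrees in which the two sides have cohomology, we find $m=n$. So the condition is necessary.

Now assume the condition. For $b\in D(X)$, Serre duality gives
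$$\Hom^i(\OO_y,Hb)\cong\Hom^{m-i}(b,F\OO_y\otimes\omega_X)^\vee\cong\Hom^{m-i}(Gb,\OO_y)^\vee,$$
so by Lemma \ref{points}(a) the functors $G$ and $H$ kill the same objects. Complete the counit to a triangle
$$FHb\lra b\lra c\lra FHb[1].$$
As $F$ is fully faithful, $H$ turns the first arrow into an isomorphism. Thus $Hc=0$, and so $Gc=0$. The last arrow is then zero by adjunction, and $b\cong FHb\oplus c$. Consequently, \emph{an indecomposable object $b$ with $Hb\neq0$, or equivalently $Gb\neq 0$, lies in the essential image of $F$.}

The sheaves $\OO_X$ and $\OO_x$ have endomorphism ring $k$, so they are indecomposable. Pick a point $x_0$ in the support of some $F\OO_y$. Then $H\OO_{x_0}\neq0$ by adjunction and Lemma \ref{points}(a), so $\OO_{x_0}$ is in the image. The non-zero map $\OO_X\to\OO_{x_0}$ now shows that $G\OO_X\neq0$, so $\OO_X$ is in the image. In turn, the non-zero maps $\OO_X\to\OO_x$ show that $H\OO_x\neq0$, so every $\OO_x$ is in the image.

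For arbitrary $b$, the equation $Gc=0$ therefore gives $\Hom^*(c,\OO_x)=0$ for all $x\in X$. Hence $c=0$ and $b\cong FHb$, and $F$ is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $F\OO_y=\PP_y$ is a vector bundle on a variety of dimension $n$, so $\Ext^i_X(\PP_y,\PP_z)$ vanishes automatically for $i\notin[0,n]$. Conditions (i) and (ii) thus say that $\PP$ is strongly simple over $Y$. Part (a) follows from Theorem \ref{ff}, and part (b) from (a) and Theorem \ref{equiv}.
\end{proof}

\begin{rem}
Characteristic zero was used only to divide by the length $d$ of $GF\OO_y$, which by Serre duality equals $\dim\Hom^n(F\OO_y,F\OO_Y)$. Over an algebraically closed field of characteristic $\ell>0$, the same proof therefore shows that $F$ is fully faithful exactly when (i) and (ii) hold and $\ell$ does not divide this number. The last condition cannot be omitted: push-forward by the relative Frobenius morphism satisfies (i) and (ii) and has $d=\ell^n$ (see [4], Remark 1.25). The criteria in arbitrary characteristic of [5], Theorem 3.8, and [10], Theorem 2.4, instead impose hypotheses such as $\Hom(F\OO_Y,F\OO_y)=k$, which says outright that the corresponding length is 1.
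\end{rem}

\small

\section*{References}

[1] {\it A.I. Bondal, D.O. Orlov,} Semiorthogonal decomposition for algebraic varieties, Preprint alg-geom/9506012.

[2] {\it T. Bridgeland,} Equivalences of triangulated categories and Fourier-Mukai transforms, Bull. London Math. Soc. {\bf 31} (1999), 25-34.

[3] {\it J. Hall, K. Priver,} A generalized Bondal-Orlov full faithfulness criterion for Deligne-Mumford stacks, Preprint arXiv:2405.06229.

[4] {\it D. Hern\'andez Ruip\'erez, A.C. L\'opez Mart\'{\i}n, F. Sancho de Salas,} Fourier-Mukai transforms for Gorenstein schemes, Adv. Math. {\bf 211} (2007), 594-620.

[5] {\it D. Hern\'andez Ruip\'erez, A.C. L\'opez Mart\'{\i}n, F. Sancho de Salas,} Relative integral functors for singular fibrations and singular partners, J. Eur. Math. Soc. {\bf 11} (2009), 597-625.

[6] {\it D. Huybrechts,} Fourier-Mukai transforms in algebraic geometry, Oxford University Press (2006).

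[7] {\it B. Lim, A. Polishchuk,} Bondal-Orlov fully faithfulness criterion for Deligne-Mumford stacks, arXiv:1910.00155.

[8] {\it S. Mukai,} Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. {\bf 81} (1981), 153-175.

[9] {\it G. Pareschi,} Fully faithful Fourier-Mukai functors and generic vanishing, arXiv:1605.08214.

[10] {\it F. Sancho de Salas,} Koszul complexes and fully faithful integral functors, arXiv:0712.0261.

\end{document}
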